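# A Kummer-theoretic proof of Stix's density theorem for birational Galois sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stix proved that a birationally liftable Galois section of a hyperbolic curve over a number field is either cuspidal or integral at a set of places of density one. We give a short proof that uses no elliptic curves, $\ell$-adic representations or descent theory. It rests on one rational function and the Galois group of $T^n-a$. The same method extends Stix's theorem on birationally adelic sections from totally real and imaginary quadratic fields to all number fields.

## 1. Introduction

Let $k$ be a number field and $X/k$ a hyperbolic curve, with smooth completion $C$, boundary $Y=C\setminus X$ and function field $K$. Write $G_F$ for the absolute Galois group of a field $F$. A section $s$ of $\pi_1(X)\to G_k$ is *birationally liftable* if it lifts to a section of $G_K\to G_k$. By a theorem of Koenigsmann, such an $s$ determines a point $x_v(s)\in C(k_v)$ at every finite place $v$.

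We reprove the main theorem of [Sti] at full strength.

**Theorem 1** (Stix [Sti, Theorem B]). *Let $s$ be a birationally liftable section of a hyperbolic curve $X$ over a number field $k$. Exactly one of the following holds.*

1. *The point $x_v(s)$ is $X$-integral for a set of places $v$ of natural, hence Dirichlet, density $1$.*
2. *The section $s$ is cuspidal.*

We also prove the following. Definitions are recalled in §2 and §4.

**Theorem 2.** *Let $X$ be a hyperbolic curve over any number field $k$. Sending a point to its section gives a bijection from $X(k)$ to the set of conjugacy classes of non-cuspidal, birationally adelic sections of $X$.*

### Previous work

Stix proves Theorem 1 by pulling back the Legendre family of elliptic curves and studying the resulting $\ell$-adic representations. His proof uses Tate uniformization, the Hasse bound, the classification of subgroups of $\mathrm{GL}_2(\mathbb F_\ell)$ with a count in each case, and Stoll's descent theorem [Sto, Theorem 8.2]. A further argument with $2$-adic monodromy and specialization of fundamental groups identifies the cusp. I know of no other proof of the full statement. The later papers [Bre] and [Ste] quote Stix's density results.

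Porowski [Por, Theorem 1.2] proves a variant for the larger class of Selmer sections: for a non-cuspidal section, the non-integral places have density zero after pullback to some finite extension of $k$. His proof also uses $\ell$-adic representations. This variant does not directly give Theorem 1, because a set of positive density can have a preimage of density zero.

Theorem 2 is [Sti, Theorem A] when $k$ is totally real or imaginary quadratic. Hoshi [Hos] obtained related criteria over $\mathbb Q$ and imaginary quadratic fields.

### What is new

The proof of Theorem 1 is new. So, to my knowledge, is Theorem 2 for the remaining number fields.

The idea is to choose a function $f$ that equals $1$ at the cusps and whose value at a single local point $x_w(s)$ is not a unit. For each $n$, all the values $f(x_v(s))$ agree modulo $n$-th powers with one element $a\in k^\times$. At almost all non-integral places, $a$ is therefore a local $n$-th power. But for suitable $n$, the valuation at $w$ forces $T^n-a$ to have the largest possible Galois group, and this makes such places rare. The same argument identifies the cusp in case (2).

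Several ingredients are familiar. The limit argument comes from [Tam] and [Koe]. Kummer classes are combined with Chebotarev's theorem in [Sto] and [Por, §3]. The Galois group in Lemma 3 is the one that appears in work on Artin's primitive root conjecture.

## 2. Definitions and quoted results

Curves are smooth and geometrically connected, and sections are continuous. "Place" means finite place and "density" means natural density. We write $v$ also for the normalized valuation of $k_v$, with ring $\mathfrak o_v$ and maximal ideal $\mathfrak m_v$.

**Cuspidal sections.** A section $\sigma:G_k\to G_K$ is *centred at* $y\in C(k)$ if its image lies in a decomposition group of $y$. Such sections exist for every $y\in C(k)$. If $y\in X(k)$, they induce the section $s_y$ of $\pi_1(X)\to G_k$ attached to $y$. If $y\in Y(k)$, the sections they induce are called *cuspidal*.

**Local points.** A *neighbourhood* of $s$ is a finite étale cover of $X$ given by an open subgroup of $\pi_1(X)$ containing $s(G_k)$. As in [Sti, §2], $x_v(s)$ is the unique point of $C(k_v)$ to which the base change of $s$ to $k_v$ belongs, either as the section of a point or as a cuspidal section. Equivalently, it is the unique point that lifts to a compatible system of $k_v$-points on the smooth completions of all neighbourhoods of $s$. Uniqueness is the standard injectivity statement over $p$-adic fields and is presupposed in Theorem 1. The construction is recalled in §3.2.

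**Integrality.** Fix a flat projective model $\mathcal C$ of $C$ over the integers of $k$, so that $C(k_v)=\mathcal C(\mathfrak o_v)$. Let $Z$ be a finite set of closed points of $C$. A point of $C(k_v)$ *reduces into* $Z$ if its reduction modulo $\mathfrak m_v$ lies on the closure of $Z$ in $\mathcal C$. In particular, every point of $Z(k_v)$ reduces into $Z$. A point is *$X$-integral* if it does not reduce into $Y$. Changing the model affects only finitely many places.

Besides textbook algebra and number theory, we use two theorems.

**(K)** (Koenigsmann [Koe, Corollary 2.6].) *If $C'$ is a smooth projective curve over a number field $k$ and $G_{k(C')}\to G_k$ has a section, then $C'(k_v)\ne\emptyset$ for every $v$.*

**(Ch)** (Chebotarev.) *Let $F\in k[T]$ be separable, with Galois group $G$. The set of places $v$ such that $F$ has a root in $k_v$ has density equal to the proportion of elements of $G$ that fix a root of $F$.*

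Theorem (K) is already needed to state Theorem 1. As in [Sti], it serves only to produce the local points, and it says nothing about their integrality.

## 3. Proof of Theorem 1

### 3.1. A lemma on $n$-th powers

Let $P$ be a set of places. Call a family $(b_v)_{v\in P}$, with $b_v\in k_v^\times$, a *Kummer family* if for every $n\ge1$ there is an $a\in k^\times$ such that
$$
b_v\in a\,(k_v^\times)^n\qquad\text{for all }v\in P. \tag{1}
$$

**Lemma 3.** *Let $(b_v)_{v\in P}$ be a Kummer family with $w(b_w)\neq0$ for some $w\in P$. Then $S=\{v\in P: b_v\in 1+\mathfrak m_v\}$ has density zero.*

*Proof.* Exclude the finitely many primes that divide $w(b_w)$, the discriminant of $k$, or the residue characteristic of $w$. Let $n$ be a product of distinct remaining primes, and choose $a$ as in (1). Then $w(a)\equiv w(b_w)\pmod n$, so $w(a)$ is prime to $n$.

Let $\zeta$ be a primitive $n$-th root of unity and let $\alpha^n=a$. Since $n$ is prime to the discriminant, $[k(\zeta):k]=\varphi(n)$. Since $w$ is unramified in $k(\zeta)$, the valuation of $a$ at a place of $k(\zeta)$ above $w$ is still prime to $n$. Adjoining $\alpha$ therefore gives ramification index $n$ at that place. Hence $[k(\zeta,\alpha):k]=n\varphi(n)$.

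The Galois group of $T^n-a$ acts faithfully on the roots $\zeta^i\alpha$ by invertible affine maps $i\mapsto ui+c$ of $\mathbb Z/n$. Comparing orders, it is the full group
$$
\mathrm{Aff}(\mathbb Z/n)=\prod_{\ell\mid n}\mathrm{Aff}(\mathbb F_\ell).
$$
Among the $\ell(\ell-1)$ elements of $\mathrm{Aff}(\mathbb F_\ell)$, those without a fixed point are the $\ell-1$ nontrivial translations. By (Ch), the places $v$ with $a\in(k_v^\times)^n$ therefore have density
$$
\prod_{\ell\mid n}\Bigl(1-\frac1\ell\Bigr). \tag{2}
$$

If $v\in S$ and $v\nmid n$, then $b_v$ is an $n$-th power in $k_v$ by Hensel's lemma. By (1), so is $a$. Thus (2) bounds the upper density of $S$. Since $\sum_\ell 1/\ell$ diverges, we can choose $n$ to make (2) arbitrarily small. ∎

### 3.2. The values of a function form a Kummer family

Fix a lift $\sigma:G_k\to G_K$ of $s$, and let $M\subset\overline K$ be the fixed field of $\sigma(G_k)$. Then restriction
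$$
G_M\longrightarrow G_k\quad\text{is an isomorphism.} \tag{3}
$$
In particular, $k$ is algebraically closed in $M$. The finite extensions of $K$ inside $M$ are thus the function fields of an inverse system of smooth projective curves $C'\to C$ over $k$. We call this system the *tower*.

For each $C'$ in the tower, $\sigma$ is a section of $G_{k(C')}\to G_k$. By (K), the compact Hausdorff spaces $C'(k_v)$ are nonempty, so their inverse limit is nonempty. For each $v$, choose a compatible system of points $x'_v\in C'(k_v)$, and let $x_v$ be its member on $C$. The tower contains the completions of all neighbourhoods of $s$, so $x_v=x_v(s)$.

**Lemma 4.** *Let $f\in K^\times$, and let $P$ be the set of places with $f(x_v)\ne0,\infty$. Then $(f(x_v))_{v\in P}$ is a Kummer family.*

*Proof.* By (3) and Kummer theory, the natural map
$$
k^\times/(k^\times)^n=H^1(G_k,\mu_n)\longrightarrow H^1(G_M,\mu_n)=M^\times/(M^\times)^n
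$$
is bijective. So $f=ah^n$ with $a\in k^\times$ and $h$ a rational function on some $C'$ in the tower. For $v\in P$, this equation shows that $h(x'_v)\neq0,\infty$ and $f(x_v)=a\,h(x'_v)^n$. ∎

### 3.3. One place controls almost all the others

**Proposition 5.** *Let $Z$ be a finite set of closed points of $C$. If $x_w\notin Z(k_w)$ for one place $w$, then the places $v$ at which $x_v$ reduces into $Z$ have density zero.*

*Proof.* Choose $g\in K$ that vanishes on $Z$ and satisfies $g(x_w)\ne0,\infty$. If $x_w$ lies over a closed point of $C$, such a $g$ exists by the Chinese remainder theorem on an affine open containing that point and $Z$. If $x_w$ lies over the generic point, any nonzero $g$ vanishing on $Z$ will do.

Multiply $g$ by a constant in $k^\times$ so that $w(g(x_w))<0$, and put
$$
f=1+g.
$$
Then $f(x_w)$ is an element of $k_w^\times$ of negative valuation.

Away from finitely many fibres of $\mathcal C$, the function $g$ is regular along the closure of $Z$ and vanishes on it. So, for all but finitely many $v$,
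$$
x_v\text{ reduces into }Z\quad\Longrightarrow\quad f(x_v)\in1+\mathfrak m_v .
$$
By Lemmas 4 and 3, the condition on the right holds only on a set of density zero. ∎

Lemma 4 and Proposition 5 apply equally to each $C'$ in the tower, with its points $x'_v$. Indeed, replacing $K$ by $k(C')$ changes neither $\sigma$ nor $M$.

**Proposition 6.** *Let $Z$ be a finite set of closed points of $C$. If $x_v\in Z(k_v)$ for every $v$, then $\sigma$ is centred at a point of $Z(k)$.*

*Proof.* Fix a place $w$. For $C'$ in the tower, let $Z'$ be the preimage of $Z$, and let $y'\in Z'$ be the closed point under $x'_w$. Every $x'_v$ lies over a point of $Z'$. Proposition 5, applied to $Z'\setminus\{y'\}$, shows that $x'_v$ lies over $y'$ for a set of places of density one. For these $v$, the residue field $k(y')$ embeds over $k$ into $k_v$.

It follows that $k(y')=k$. Otherwise, apply (Ch) to the minimal polynomial of a primitive element of $k(y')$. This gives a finite transitive permutation group of degree greater than one in which every element has a fixed point. That is impossible by Jordan's argument: the average number of fixed points is one, and the identity has more than one.

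Thus the $y'$ form a compatible system of $k$-rational points, lying over a point $y\in Z(k)$. The union of their local rings is a valuation ring of $M$ that contains $k$ and has residue field $k$. Extend it to $\overline K$, and let $D\subseteq G_M$ be the decomposition group. The residue field of the extension is $\bar k$, so restriction maps $D$ onto $G_k$. By (3), $D=G_M=\sigma(G_k)$. Hence $\sigma$ is centred at $y$. ∎

**Proof of Theorem 1.** If $x_w\notin Y(k_w)$ for some $w$, then Proposition 5 with $Z=Y$ shows that $x_v$ is $X$-integral on a set of density one. Otherwise, Proposition 6 with $Z=Y$ shows that $s$ is cuspidal. The two alternatives exclude each other, because every local point of a cuspidal section is a cusp. ∎

**Remark.** It matters that $f$ sends the cusps to $1$ rather than to $0$ or $\infty$. There are Kummer families over $\mathbb Q$ with positive valuation at every prime [Por, §3], so Lemma 3 fails with $\mathfrak m_v$ in place of $1+\mathfrak m_v$.

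## 4. Proof of Theorem 2

This section is not needed for Theorem 1.

For a dense open $U\subseteq X$, let $\sigma_U$ be the section of $\pi_1(U)\to G_k$ induced by $\sigma$. The construction in §3.2 depends only on $\sigma$, so the local points of $\sigma_U$ are again the $x_v$. The section $\sigma_U$ is *adelic* if $x_v\in U(k_v)$ for all $v$ and $x_v$ is $U$-integral for all but finitely many $v$. The section $s$ is *birationally adelic* if it has a lift $\sigma$ such that every $\sigma_U$ is adelic or cuspidal.

Stix also records a connected component of the curve at each infinite place. This imposes no further condition, since every component meets $U$.

Call a Kummer family *idelic* if it is indexed by all places and all but finitely many of its members are units. The next lemma corresponds to the case $k=\mathbb Q$ of [Sti, Proposition 2]. We include a proof.

**Lemma 7.** *If $(b_p)$ is an idelic Kummer family over $\mathbb Q$, then there is a $b\in\mathbb Q^\times$ with $b_p=b$ for all $p$.*

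*Proof.* After dividing by the rational number $\prod_p p^{v_p(b_p)}$, we may assume that every $b_p$ is a unit. An element $a$ as in (1) then has all its valuations divisible by $n$, so it is an $n$-th power up to sign. Hence for each $n$ there is a sign $\varepsilon_n$ with $\varepsilon_nb_p\in(\mathbb Z_p^\times)^n$ for all $p$.

One sign $\varepsilon$ occurs as $\varepsilon_{m!}$ for infinitely many $m$. Then $\varepsilon b_p\in\bigcap_m(\mathbb Z_p^\times)^{m!}=\{1\}$ for all $p$. ∎

The analogue of Lemma 7 fails over fields with infinitely many units, which is the source of the restriction on $k$ in [Sti]. We avoid this by taking norms to $\mathbb Q$ and interpolating. The idea of recovering a point from the polynomial that vanishes at it also appears, in a different setting, in [Bre].

**Lemma 8.** *Let $d=[k:\mathbb Q]$, and let $t_v\in k_v$ be given for every $v$. Suppose that $(c-t_v)_v$ is an idelic Kummer family for each $c=1,\dots,d$. Then there is a monic $F\in\mathbb Q[T]$ of degree $d$ with $F(t_v)=0$ for all $v$.*

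*Proof.* For each prime $p$, let $F_p\in\mathbb Q_p[T]$ be the characteristic polynomial of multiplication by $(t_v)_{v\mid p}$ on $k\otimes\mathbb Q_p=\prod_{v\mid p}k_v$. It is monic of degree $d$ and vanishes at $t_v$ for $v\mid p$. Moreover,
$$
F_p(c)=\prod_{v\mid p}N_{k_v/\mathbb Q_p}(c-t_v).
$$

Fix $c\in\{1,\dots,d\}$. If $c-t_v\in a\,(k_v^\times)^n$ for all $v$, then $F_p(c)\in N_{k/\mathbb Q}(a)\,(\mathbb Q_p^\times)^n$ for all $p$. Norms of units are units, so $(F_p(c))_p$ is an idelic Kummer family over $\mathbb Q$. By Lemma 7, $F_p(c)$ is a rational number independent of $p$.

Lagrange interpolation of $F_p-T^d$ at $1,\dots,d$ now shows that all the $F_p$ equal one polynomial $F\in\mathbb Q[T]$. ∎

**Proof of Theorem 2.** Let $s$ be birationally adelic, with lift $\sigma$ as in the definition. Choose a nonconstant $t\in K$ and a dense open $U\subseteq X$ on which $1-t,\dots,d-t$ are regular and invertible. We claim that $s$ has a lift centred at some $y\in C(k)$.

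If $\sigma_U$ is cuspidal, this holds by definition. Otherwise $\sigma_U$ is adelic. The functions $c-t$ extend to units on the model of $U$ away from finitely many fibres. Together with Lemma 4, this shows that each $(c-t(x_v))_v$ is an idelic Kummer family. By Lemma 8, all the $x_v$ lie in the finite zero set of the nonzero function $F(t)$. Proposition 6 proves the claim.

If $s$ is not cuspidal, then $y\in X(k)$ and $s=s_y$ up to conjugacy.

Conversely, let $y\in X(k)$ and choose $\sigma$ centred at $y$. Then $\sigma_U$ is adelic if $y\in U$ and cuspidal otherwise, so $s_y$ is birationally adelic. Since $x_v(s_y)=y$, the section $s_y$ is not cuspidal and its conjugacy class determines $y$. ∎
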